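\documentclass[a4paper,11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amssymb,amsthm,amsmath}
\usepackage{enumitem}
\usepackage[hidelinks]{hyperref}
\setlist[enumerate,1]{label=(\roman*),itemsep=2pt,topsep=2pt}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Lor}{\mathbf{L}^3}
\newcommand{\unip}{\mathbf{U}_+}
\newcommand{\eps}{\varepsilon}
\newcommand{\sca}[1]{\langle #1\rangle}
\DeclareMathOperator{\cro}{cr}

\title{Maximal s-embeddings and cross-ratios:\\ a short proof that the associated family\\ has constant Ising weights}
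\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
An s-embedding is a planar net of quads with incircles that encodes the weights of an Ising model. Starting from an orthogonal circle pattern in the hyperbolic plane, Affolter, Dellinger, Müller, Polly and Smeenk constructed s-embeddings that lift to discrete maximal surfaces in Lorentz space. They proved that each of these belongs to an associated family of s-embeddings along which the Ising weights do not change. We give a short, self-contained proof of this theorem, including the existence of the family. One identity for a pair of orthogonal circles leads to explicit formulas for all spheres and lines of the lift. The formulas show that the $X$-variable of a quad is minus the cross-ratio of the four intersection points on the corresponding circle of the pattern. This number does not involve the parameter of the family.
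\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This paper concerns a link between the planar Ising model and discrete surface theory that was established by Affolter, Dellinger, Müller, Polly and Smeenk \cite{admps1,admps2}. Our aim is to simplify the proof of the main theorem of \cite{admps2}.

Chelkak's \emph{s-embeddings} \cite{chelkak} are planar quad nets in which every quad has an incircle. When no embeddedness is required, as in \cite{admps1,admps2} and here, they are called \emph{incircular nets}. Each quad carries a number, its \emph{$X$-variable}, which encodes an Ising weight. An incircular net lifts to Lorentz space, where it becomes a system of touching spheres called a \emph{null congruence} \cite{admps1}. Answering a question of Chelkak, Laslier and Russkikh \cite{clr}, the paper \cite{admps2} exhibits lifts that are discrete maximal surfaces. These are Christoffel duals of \emph{Koebe nets}, which in turn come from orthogonal circle patterns in the hyperbolic plane. The main theorem is the last of the following three statements, and it rests on the first two.
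\begin{enumerate}
\item If every edge of a discrete maximal surface is rotated by an angle $\varphi$ about its normal, the edges still close up. The result is a net $h^\varphi$ of touching spheres, a member of the \emph{associated family} \cite[Theorem~9.1]{admps2}.
\item The net $h^\varphi$ extends in two ways to a contact congruence, and all the added spheres have radius $|\sin\varphi|$. An offset therefore turns both extensions into null congruences \cite[Lemma~10.3, Theorem~10.4, Corollary~10.5]{admps2}.
\item The $X$-variables of these null congruences are independent of $\varphi$ \cite[Theorem~11.2]{admps2}.
\end{enumerate}

The only earlier proof we know of is the original one. It obtains (i) by expanding the rotated edges in frames adapted to a quad. For (ii) it uses the touching coins lemma, a similarity lemma for projected quads, and a trigonometric computation of the distance from certain isotropic lines to an axis. A Lie geometric alternative in \cite[Remark~10.7]{admps2} produces the added spheres but not their radii, which are needed for the offset. For (iii) it passes to frames adapted to a vertex, computes distances in a second projection, and imports the Lorentz invariance of the $X$-variables.

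We replace these steps by three observations. First, the differential of the associated family along an edge of $\Z^2$ is $\pm(\cos\varphi\,V+\sin\varphi\,N\times V)$, where $N$ is an intersection point of two orthogonal circles and $V$ is parallel to their common chord. Both $V$ and $N\times V$ change sign at the other intersection point, and this gives (i). Second, the centers of the added spheres can be written down. A single expansion, Equation~\eqref{eq:expansion}, then shows their contact lines and their radii, and this gives (ii). Third, an $X$-variable is minus the cross-ratio of four isotropic directions. These directions are related by the same rotations as the four points $\zeta_1,\dots,\zeta_4$ on a circle of the pattern. Hence
\[
X=-\cro(\zeta_1,\zeta_2,\zeta_3,\zeta_4),
\]
which gives (iii) and also identifies the constant. The proofs use only linear algebra and the Möbius invariance of the cross-ratio. From \cite{admps1,admps2} we take definitions, but no results.

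Several ideas that we use are due to others. The dual of a Koebe net, its subdivision into kites and its associated family were introduced in Euclidean space by Bobenko, Hoffmann and Springborn \cite{bhs}; for Lorentz space see also \cite[Section~13]{bhsmeenk}. Writing an associated family as a linear combination of a surface and its conjugate is classical, and Lam \cite{lam1,lam2} developed conjugate pairs of discrete minimal surfaces, including those of Koebe type. The offset in (ii) is that of \cite{admps2}, and the rotational symmetry about a vertex normal already underlies \cite[Lemma~11.1]{admps2}. Lemma~\ref{lem:xcr} is an elementary relative of Chelkak's formula for $X$ in terms of Lorentz distances, which is recorded in \cite[Section~2]{admps1}. Finally, the cross-ratios that appear in our formula go back to Schramm \cite{schramm}, who used them as Möbius invariants of orthogonal circle patterns.

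\subsection{Plan of the paper}

Section~\ref{sec:congruences} fixes the notation for congruences and their $X$-variables. Section~\ref{sec:koebe} contains the two facts about Koebe nets that we need. Statements (i), (ii) and (iii) are proved in Sections~\ref{sec:family}, \ref{sec:associated} and~\ref{sec:x}, respectively.

\section{Contact congruences and incircular nets}\label{sec:congruences}

We color a vertex of $\Z^2$ black if its coordinate sum is even and white otherwise. The letters $b$, $w$ and $f$ denote black vertices, white vertices and faces. We fix a checkerboard sign $\eps(f)=\pm1$, so that faces with a common edge have opposite signs. It tells the two directions of white diagonals apart.

Lorentz space is $\Lor=\C\times\R$ with the scalar product $\sca{(x,s),(y,t)}=\operatorname{Re}(x\bar y)-st$. We write $|a|^2=\sca{a,a}$ and define the cross product by $\sca{a_1\times a_2,a_3}=\det(a_1,a_2,a_3)$. The upper sheet of the hyperboloid $|a|^2=-1$ is denoted by $\unip$. For $N\in\unip$, the map $a\mapsto N\times a$ is a quarter turn of the spacelike plane $N^\perp$.

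An \emph{oriented sphere} is a pair $(C,\rho)\in\Lor\times\R$, which stands for the set $|C-a|^2=\rho^2$. If $\rho\neq0$ the sphere is \emph{timelike} and has the unit normal $(C-a)/\rho$. If $\rho=0$ it is a \emph{null-sphere}. An \emph{oriented isotropic line} $(L,\nu)$ is a line $L$ with isotropic direction $\ell$, together with a spacelike unit vector $\nu\perp\ell$ that is taken modulo $\ell$. The sphere and the line are in \emph{oriented contact} if
\begin{equation}\label{eq:contact}
C-\rho\,\nu\in L.
\end{equation}
Equivalently, the sphere contains $L$ and, if it is timelike, its normal along $L$ is $\nu$ modulo $\ell$.

If $N\in\unip$ is orthogonal to $\nu$, then the two isotropic directions orthogonal to $\nu$ are
\begin{equation}\label{eq:type}
\ell=N-\eta\,N\times\nu,\qquad \eta=\pm1.
\end{equation}
Since $\nu\times\ell=\eta\,\ell$, the sign $\eta$ depends only on the oriented line. We call it the \emph{type} of the line. Choosing $N=(0,1)$ and the horizontal representative of $\nu$, we obtain the normal form
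\begin{equation}\label{eq:normalform}
\ell=(z,1),\qquad \nu=(i\eta z,0),\qquad |z|=1,
\end{equation}
and we call $z$ the \emph{direction} of the line.

\begin{definition}
A \emph{contact congruence} assigns an oriented sphere $(C(v),\rho(v))$ to each vertex $v$ and an oriented isotropic line to each face, so that incident spheres and lines are in oriented contact. It is a \emph{null congruence} if the black spheres are null-spheres and the white spheres are timelike.
\end{definition}

For a null congruence, let $p(v)\in\C$ be the first component of $C(v)$. By \eqref{eq:contact} and \eqref{eq:normalform}, the projection of the line at $f$ passes through $p(b)$ and touches the oriented circle with center $p(w)$ and radius $\rho(w)$, for all corners $b,w$ of $f$. This is the \emph{incircular net} of the congruence.

\begin{definition}\label{def:x}
Let $b_1=w+(1,0),b_2,b_3,b_4$ be the neighbors of $w$ in counterclockwise order. The \emph{$X$-variable} at $w$ is
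\[
X(w)=-\frac{(p(b_1)-p(w))\,(p(b_3)-p(w))}{(p(b_2)-p(w))\,(p(b_4)-p(w))}.
\]
We denote by $f_k$ the face that contains $w$, $b_k$ and $b_{k+1}$, with indices taken modulo $4$.
\end{definition}

In \cite[Definition~4.2]{admps2} the indices $2$ and $3$ are interchanged. This is a misprint, as the resulting expression is not real in general. Opposite neighbors are paired, as above, in \cite[Lemma~4.3]{admps2} and in \cite[Section~2]{admps1}, where the absolute value is taken.

\section{Koebe nets}\label{sec:koebe}

We regard $\unip$ as the hyperbolic plane. Its circles are its sections by spacelike planes.

\begin{definition}
A \emph{hyperbolic orthogonal circle pattern} consists of a circle $q(v)\subset\unip$ for each vertex and a point $N(f)\in\unip$ for each face, such that $N(f)\in q(v)$ for incident $v$ and $f$, and circles at adjacent vertices are orthogonal. The four circles at a face are understood to be distinct, and so are the four points on a circle.
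\end{definition}

Write the plane of $q(v)$ as $\sca{a,P(v)}=-1$. Its pole $P(v)$ is a timelike vector. If $f$ is incident to $v$, then $P(v)-N(f)$ is orthogonal to $N(f)$ and to the tangent of $q(v)$ at $N(f)$. Its squared length $1+|P(v)|^2$ lies in $(0,1)$ and does not depend on $f$. So $P(v)$ is the center of a timelike sphere that meets $\unip$ orthogonally in $q(v)$, and the two white spheres at a face $f$ touch in $N(f)$.

\begin{definition}
A \emph{Koebe net} is a hyperbolic orthogonal circle pattern together with orientations $(P(w),R(w))$ of its white spheres, such that the unit normal
\[
T(f)=\frac{P(w)-N(f)}{R(w)}
\]
is the same for both white corners $w$ of each face $f$.
\end{definition}

These are the Koebe isothermic nets of \cite[Section~5]{admps2}. When touching circles lie outside each other, the signs of the radii $R(w)$ simply alternate.

We fix a Koebe net for the rest of the paper and put $B=N\times T$. Then $(T,B,N)$ is an orthonormal frame at each face, and we often omit the argument $f$. Let $(w,b)$ be an edge of $f$. Because $q(w)$ and $q(b)$ are orthogonal, we have
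\[
P(w)=N+R(w)\,T,\qquad P(b)=N+\beta\,B
\]
for a real number $\beta=\beta(b,f)\neq0$. Consider the vector
\[
V=N+\frac{T}{R(w)}+\frac{B}{\beta}.
\]

\begin{lemma}\label{lem:odd}
Let primes refer to the other face $f'$ of the edge $(w,b)$. Then
\[
V'=-V,\qquad N'\times V'=-N\times V,\qquad \beta'=-\beta.
\]
\end{lemma}

\begin{proof}
The nonzero vectors $V$, $V'$ and $N-N'$ are all orthogonal to the linearly independent vectors $P(w)$ and $P(b)$, so they are parallel. As $N-N'$ is orthogonal to $N+N'$, we get
\[
\sca{V,N'}=-\sca{V,N}=1=-\sca{V',N'}.
\]
Hence $V'=-V$, and $N'\times V'=-N'\times V=-N\times V$. The last claim follows because
\[
N\times V=\frac{B}{R(w)}-\frac{T}{\beta}=\frac{P(b)-P(w)}{R(w)\,\beta}.\qedhere
\]
\end{proof}

In particular, $R(b):=\eps(f)\beta(b,f)$ does not depend on $f$. Setting $r(v)=1/R(v)$ at all vertices, we arrive at
\begin{equation}\label{eq:poles}
r(w)P(w)=r(w)N+T,\qquad r(b)P(b)=r(b)N+\eps B,\qquad |r(v)|>1.
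\end{equation}

The circle $q(v)$ is an orbit of the rotations about the timelike axis $\R P(v)$. These rotations also carry the frames along.

\begin{lemma}\label{lem:rotation}
Let $f,f'$ be any two faces at $v$, and let $g$ be the rotation about $\R P(v)$ with $gN=N'$. If $v$ is white, then $g$ maps $(T,B)$ to $(T',B')$. If $v$ is black, then $g$ maps $(\eps T,\eps B)$ to $(\eps'T',\eps'B')$.
\end{lemma}

\begin{proof}
Since $g$ fixes $P(v)$, Equation~\eqref{eq:poles} gives the claim for $T$ in the first case and for $\eps B$ in the second. It follows for the other vector because $g$ preserves the cross product.
\end{proof}

\section{Maximal surfaces and their associated family}\label{sec:family}

Fix an angle $\varphi$ and rotate each frame about its normal $N$:
\[
T^\varphi=\cos\varphi\,T+\sin\varphi\,B,\qquad B^\varphi=N\times T^\varphi=\cos\varphi\,B-\sin\varphi\,T.
\]

\begin{theorem}\label{th:closed}
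There are points $M(v)$ and $K(f)$ in $\Lor$, unique up to a common translation, such that for all corners $w,b$ of every face $f$
\begin{equation}\label{eq:form}
M(w)-K(f)=\eps\,r(w)\,T^\varphi,\qquad M(b)-K(f)=-r(b)\,B^\varphi-\eps\cos\varphi\,N.
\end{equation}
\end{theorem}

\begin{proof}
The equations prescribe a one-form on the incidence graph of vertices and faces. This graph is a square grid with one quad $(w,f,b,f')$ for each edge $(w,b)$ of $\Z^2$. The value prescribed for $M(w)-M(b)$ along the path through $f$ is
\[
\eps\,(\cos\varphi\,V+\sin\varphi\,N\times V).
\]
By Lemma~\ref{lem:odd} and $\eps'=-\eps$, the path through $f'$ gives the same value. So the form is closed.
\end{proof}

\begin{definition}
Let $h^\varphi$ be the net of oriented white spheres $(M(w),r(w))$. The net $h^0$ is the \emph{discrete maximal surface} of the Koebe net, and the nets $h^\varphi$ form its \emph{associated family}. A \emph{maximal congruence} is a null congruence whose white spheres form a discrete maximal surface.
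\end{definition}

By \eqref{eq:form}, the two spheres of $h^\varphi$ at a face $f$ touch in $K(f)$, where both have the normal
\[
\nu(f)=\eps\,T^\varphi.
\]

\begin{remark}
These are the objects of \cite[Sections~6, 7 and~9]{admps2}. Indeed, let $w,w'$ be the white corners of $f$, and let $J_\varphi$ be the rotation by $\varphi$ about $N(f)$. Then \eqref{eq:form} gives
\[
M(w')-M(w)=-\eps\,\frac{J_\varphi\,(P(w')-P(w))}{R(w)R(w')}.
\]
For $\varphi=0$ this is an edge of the Christoffel dual, whose spheres have the reciprocal radii $r(w)$. For general $\varphi$ it is the rotated edge that defines the associated family in \cite{admps2}, written with oriented radii. Other conventions for $\eps$ or for the sense of rotation only reparametrize the family.

The point $M(b)$ also has a geometric meaning. The vector $M(b)-K(f)$ is orthogonal to $P(b)$ and has squared length $r(b)^2-\cos^2\varphi$. Thus the four contact points around $b$ lie on a spacelike circle with center $M(b)$ and axis parallel to $P(b)$. For $\varphi=0$ its tangent at $K(f)$ is $T(f)$, so it meets the white spheres orthogonally, which says that $h^0$ is S-isothermic.
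\end{remark}

\section{The two associated congruences}\label{sec:associated}

To complete $h^\varphi$ to a contact congruence, we look for black spheres with centers on the lines $M(b)+\R P(b)$.

\begin{theorem}\label{th:congruences}
Exactly two contact congruences have the white spheres $h^\varphi$. They are the congruences $c^\varphi_\kappa$, $\kappa=\pm1$, whose black spheres are
\begin{equation}\label{eq:black}
C(b)=M(b)+\kappa\,r(b)P(b),\qquad \rho(b)=\kappa\sin\varphi,
\end{equation}
and whose lines are $K(f)+\R\,(N-\kappa B^\varphi)$, oriented by $\nu(f)$.
\end{theorem}

\begin{proof}
For the moment let $\kappa$ in \eqref{eq:black} be any real number. From \eqref{eq:poles}, \eqref{eq:form} and $B=\sin\varphi\,T^\varphi+\cos\varphi\,B^\varphi$ we obtain, at every face $f$ incident to $b$,
\begin{equation}\label{eq:expansion}
C(b)-\rho(b)\,\nu-K(f)=\bigl(\kappa\,r(b)-\eps\cos\varphi\bigr)\,N-\bigl(r(b)-\kappa\,\eps\cos\varphi\bigr)\,B^\varphi.
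\end{equation}

\emph{Existence.} For $\kappa=\pm1$ the right-hand side equals $(\kappa\,r(b)-\eps\cos\varphi)(N-\kappa B^\varphi)$. The vector $N-\kappa B^\varphi$ is isotropic and orthogonal to $\nu$, so the black spheres satisfy the contact condition~\eqref{eq:contact}. The white spheres satisfy it because $M(w)-r(w)\nu=K(f)$.

\emph{Uniqueness.} Take any contact congruence with white spheres $h^\varphi$, and let $(L,\tilde\nu)$ be its line at $f$. By \eqref{eq:contact}, the line $L$ contains $K(f)+r(w)(\nu-\tilde\nu)$ for both white corners $w$. The two values $r(w)$ differ, since the two circles do. Hence $L$ passes through $K(f)$ and is oriented by $\nu$. The sphere $(C,\rho)$ at $b$ therefore satisfies the four linear equations
\[
\sca{C-K(f),\nu(f)}=\rho,\qquad f\text{ incident to }b.
\]
By Lemma~\ref{lem:rotation}, the four vectors $\nu(f)$ are distinct points of a circle about $\R P(b)$, so this system has rank at least three. By \eqref{eq:expansion} it is solved by \eqref{eq:black} for all $\kappa\in\R$. It thus has no other solutions.

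Contact also requires the vector \eqref{eq:expansion} to be parallel to $L$. Its squared length is
\[
(1-\kappa^2)\,(r(b)^2-\cos^2\varphi),
\]
and $|r(b)|>1$. Therefore $\kappa=\pm1$, the vector is a nonzero multiple of $N-\kappa B^\varphi$, and $L$ determines $\kappa$. So the two black corners of any face have the same $\kappa$, and $\kappa$ is constant.
\end{proof}

\begin{corollary}\label{cor:null}
There is a null congruence $\dot c^\varphi_\kappa$ with the same centers as $c^\varphi_\kappa$ and with white radii $r(w)-\kappa\sin\varphi$. Its line at $f$ is parallel to $N-\kappa B^\varphi$ and has type $\kappa\,\eps(f)$.
\end{corollary}

\begin{proof}
Subtract $\kappa\sin\varphi$ from all radii and translate the line at $f$ by $\kappa\sin\varphi\,\nu(f)$. This preserves~\eqref{eq:contact}. The black radii become zero, and the white ones do not, as $|r(w)|>1$. The type follows from \eqref{eq:type}, because $N\times\nu=\eps B^\varphi$.
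\end{proof}

For $\varphi=0$ no offset is needed, and Theorem~\ref{th:congruences} says that $c^0_{+1}$ and $c^0_{-1}$ are precisely the maximal congruences of $h^0$. Each of them thus lies in a family $\dot c^\varphi_\kappa$, its \emph{associated family of null congruences}, which projects to a family of incircular nets. By the uniqueness in Theorem~\ref{th:congruences}, these are the families of \cite[Corollary~10.5]{admps2}.

\section{The \texorpdfstring{$X$}{X}-variables as cross-ratios}\label{sec:x}

We use the cross-ratio
\[
\cro(z_1,z_2,z_3,z_4)=\frac{(z_1-z_2)(z_3-z_4)}{(z_2-z_3)(z_4-z_1)}.
\]

\begin{lemma}\label{lem:xcr}
Suppose that the lines of a null congruence at the faces $f_1,\dots,f_4$ around $w$ have directions $z_1,\dots,z_4$ and alternating types $\eta_1,\dots,\eta_4$. Then $X(w)=-\cro(z_1,z_2,z_3,z_4)$.
\end{lemma}

\begin{proof}
Write $C(w)-C(b_k)=(y_k,t_k)$ and $\rho=\rho(w)\neq0$. The point $C(b_k)$ lies on the lines at $f_{k-1}$ and $f_k$. By \eqref{eq:contact} and \eqref{eq:normalform},
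\[
y_k=(t_k+i\eta_j\rho)\,z_j\qquad\text{for } j=k-1,\,k.
\]
Multiplying by $\bar z_j$ and subtracting the two equations gives
\[
y_k\,(\bar z_k-\bar z_{k-1})=2i\eta_k\rho.
\]
In particular, both factors on the left are nonzero. As $\eta_1\eta_3=\eta_2\eta_4=1$, we conclude that
\[
X(w)=-\frac{y_1y_3}{y_2y_4}=-\cro(\bar z_1,\bar z_2,\bar z_3,\bar z_4).
\]
The bars may be dropped, because the cross-ratio of points on a circle is real.
\end{proof}

The stereographic projection $(x,s)\mapsto x/(1+s)$ identifies $\unip$ with the unit disk, and the isotropic direction $(z,1)$ corresponds to the boundary point $z$. A linear isometry of $\Lor$ that preserves $\unip$ and the orientation acts on the closed disk as a Möbius transformation. Let $\zeta(f)$ be the image of $N(f)$, so that the $\zeta(f)$ are the intersection points of the circle pattern in the disk. The main theorem now takes the following explicit form.

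\begin{theorem}\label{th:main}
For every angle $\varphi$ and both signs $\kappa$, the $X$-variables of the null congruence $\dot c^\varphi_\kappa$ are
\[
X(w)=-\cro\bigl(\zeta(f_1),\zeta(f_2),\zeta(f_3),\zeta(f_4)\bigr).
\]
In particular, they are constant along the associated family of any maximal congruence.
\end{theorem}

\begin{proof}
By Corollary~\ref{cor:null}, the types of the four lines around $w$ alternate, and their directions $z_k$ are those of the vectors $(N-\kappa B^\varphi)(f_k)$. By Lemma~\ref{lem:rotation}, the rotation about $\R P(w)$ that takes $\zeta(f_1)$ to $\zeta(f_k)$ also takes $z_1$ to $z_k$. Apply a Möbius transformation of the disk that moves the common fixed point of these rotations to $0$. The rotations become multiplications by unit complex numbers $a_1,\dots,a_4$, and both quadruples $(z_k)$ and $(\zeta(f_k))$ become nonzero multiples of $(a_k)$. So the two quadruples have the same cross-ratio, and Lemma~\ref{lem:xcr} gives the claim.
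\end{proof}

\begin{remark}
The formula says more than independence of $\varphi$. The two families $\kappa=\pm1$ have the same $X$-variables, and $X(w)$ is positive exactly when the four points lie on their circle in cyclic order. Moreover, the $X$-variables are unchanged if the pattern is replaced by any Möbius image that again lies in the disk, whether or not the Möbius transformation is a hyperbolic isometry.
\end{remark}

\begin{remark}
We have worked on $\Z^2$, as in \cite{admps2}. If the pattern is only given on a union of faces homeomorphic to a disk, then \eqref{eq:form} and \eqref{eq:black} still define the congruences, and Theorem~\ref{th:main} holds at every interior white vertex with the same proof.
\end{remark}

\end{document}
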